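\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The cost of high fidelity in heralded entangled state generation with lossy and partially distinguishable Gaussian resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trade-off between fidelity and success probability in the heralded, post-selected generation of dual-rail entangled states from Gaussian resources is treated analytically. Weak pumping, the usual remedy for loss-induced errors, reaches infidelity $\eps$ on $n$ qubits with a probability of order $\eps^{\lceil n/2\rceil}$ or less. It is shown that four squeezers, a passive interferometer and lossy photon counters generate any permutation-symmetric state, including Bell, GHZ and W states, with an exponent that does not depend on $n$. The exponent can be brought arbitrarily close to $2$ at every efficiency $\eta>0$, falls below $2$ for $\eta\geq0.9$, and tends to zero as $\eta\to1$. A converse for all Gaussian states and all heralding measurements shows that the best probability obeys $\ln(1/P)=\Theta(n+\ln(1/\eps))$ at fixed $\eta<1$. Partial distinguishability is shown to impose a fidelity ceiling on every circuit of fixed size: without mode filters, $\Theta(1/\eps)$ squeezers are necessary and sufficient.
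\end{abstract}

\maketitle

\section{Introduction}

Multiphoton entanglement is a basic resource for optical quantum computation, communication and metrology~\cite{Pan,Forbes}. A convenient way to obtain it is to interfere squeezed states and count photons in some of the output modes~\cite{Su,Cao1}. With ideal components this method can prepare any multiphoton state~\cite{Aralov}, and systematic methods exist for maximizing its heralding probability~\cite{Fiurasek26}.

Loss changes the problem, because a lossy herald cannot certify that no surplus photons were emitted. The standard remedy is to pump weakly. An $n$-qubit state needs $k\geq\lceil n/2\rceil$ photon pairs, and the leading error is one more pair. The infidelity $\eps$ is then proportional to the pair probability, so the success probability scales as
\begin{equation}
P\propto\eps^{k},\qquad k\geq\lceil n/2\rceil .
\label{weak}
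\end{equation}
Exchanging brightness for fidelity in this way is familiar from multiphoton experiments~\cite{Pan} and from heralded Fock states~\cite{Tiedau}. It persists in recent designs that gain robustness from zero-transmission laws or ghost unitaries~\cite{Randles1,Randles2}.

Cao \emph{et al.}~\cite{Cao2} numerically optimized circuits of six and ten modes for Bell, GHZ and W states, with post-selection on non-vacuum qubits. They concluded that loss and distinguishability mainly lower the probability and largely spare the fidelity. Such optimizations leave open how much probability must be given up, and whether larger circuits can do better. The stellar decomposition bounds the quality of states heralded from a noisy Gaussian state~\cite{Motamedi}, but does not give this trade-off.

In this work we determine the trade-off, up to constant factors in $\ln P$, for circuits of any size. We construct a heralding pattern that cancels surplus photons to arbitrarily high order, which removes the dependence on $n$ from the exponent in Eq.~\eqref{weak}. We prove that no circuit can avoid a power law in $\eps$ or an exponential decay in $n$. We also find how many sources are needed to overcome partial distinguishability.

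\section{Background}

We use the loss model and post-selection of Ref.~\cite{Cao2}. A \emph{circuit} prepares a Gaussian state of finitely many modes, and each mode then passes through a loss channel of transmissivity $\eta\in(0,1)$. Of these modes, $2n$ form $n$ dual-rail qubits. The others are measured or discarded, and there is no feed-forward to the qubits. A run succeeds if the herald accepts and no qubit is in the vacuum. We write $P$ for the probability of this joint event, and $F=\bra{\psi}\rho_{\rm out}\ket{\psi}$ for the fidelity of the conditional state with the $n$-qubit target $\psi$. Extra photons in a qubit count as errors. The Pareto frontier is
\begin{equation}
P_*(\eps)=\sup\{P:\ F\geq1-\eps\},\qquad 0<\eps\leq\tfrac12 ,
\end{equation}
where the supremum is over all circuits.

Three standard facts will be used~\cite{Weedbrook}. Every Gaussian state has a Gaussian purification. Every pure Gaussian state is a passive interferometer applied to a product of displaced squeezed vacua. Uniform loss commutes with passive interferometers.

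Pure states are written as Bargmann functions, in which $\ket{k}$ is $x^k/\sqrt{k!}$ and the annihilation operator is $\partial_x$. Two squeezed vacua with $\lambda=\tanh r$ are
\begin{equation}
G(x,y)=\sqrt{1-\lambda^2}\,e^{\lambda(x^2+y^2)/2}
=\sqrt{1-\lambda^2}\;\E\,e^{\sqrt\lambda R(x\sin\phi+y\cos\phi)} .
\label{G}
\end{equation}
Here $(R\sin\phi,R\cos\phi)$ is a standard normal vector, so $\phi$ is uniform and independent of $R$, and $\E R^{2l}=2^l\,l!$.

For partial distinguishability we use the virtual beam splitters of Refs.~\cite{Shi,Cao2}, keeping all coherences. Source $j$ emits into the internal mode
\begin{equation}
\varphi_j=\sqrt\gamma\,e_0+\sqrt{1-\gamma}\,e_j ,
\label{internal}
\end{equation}
where $e_0,e_1,\dots$ are orthonormal and $\gamma$ is the indistinguishable rate. The interferometer and detectors are blind to the internal mode. In this case $F$ is the conditional probability that every qubit holds one photon and that the rails are in the state $\psi$. We take $\gamma=1$ except in Sec.~\ref{sec:dist}.

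\section{Method}

The circuit has two stages. The first heralds beams that almost never hold more than a prescribed number of photons. The second accepts only if that many photons arrive, so that beams with fewer photons cause no errors. After describing both stages we derive the inequality behind the converse.

\emph{Photon-number filter.} Interference with a reference beam can cancel a single multiphoton amplitude~\cite{LuOu}. The following filter cancels arbitrarily many, using a second squeezer as the reference. Fix integers $K\geq1$ and $h\geq2K$ of equal parity, and define
\begin{equation}
m(\phi)=\sum_{\nu=-h,-h+2,\dots,h}\left(\frac{\nu}{h}\right)^{K}e^{i\nu\phi}
=(ih)^{-K}\frac{d^K}{d\phi^K}\frac{\sin(h+1)\phi}{\sin\phi}.
\label{m}
\end{equation}
The Dirichlet kernel on the right has $2h$ distinct zeros in $[0,2\pi)$. By Rolle's theorem, so has $m$. Since $e^{ih\phi}m$ is a monic polynomial of degree $h$ in $e^{2i\phi}$, there are real angles $\phi_1,\dots,\phi_h$ such that, up to a constant phase,
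\begin{equation}
m(\phi)=2^h\prod_{l=1}^h\sin(\phi-\phi_l).
\end{equation}
The second coefficient of the polynomial gives $|\sum_le^{2i\phi_l}|=(1-2/h)^K\leq1$. For the unit vectors $\mathbf v_l=(\cos\phi_l,-\sin\phi_l)$, the matrix $\sum_l\mathbf v_l\mathbf v_l^T$ has eigenvalues $(h\pm|\sum_le^{2i\phi_l}|)/2\leq(h+1)/2$. The rows $\sqrt{2/(h+1)}\,\mathbf v_l$ can therefore be completed to an isometry by two further rows.

The filter taps a fraction $d/\eta$ of both modes of $G$, where $0<d<\eta$, and sends it through this isometry to photon counters. It accepts if each of the first $h$ counters registers one photon and the last two register none. A fraction $d$ of each mode is thus measured. The remaining fraction $1-d$ consists of lost light, $1-\eta$, and usable light, $\eta-d$. For now we keep these two parts together as one mode.

The unnormalized heralded state is $[2d/(h+1)]^{h/2}\prod_l(\mathbf v_l\cdot\nabla)G$, evaluated at $\sqrt{1-d}\,(x,y)$. With $\mu=(1-d)\lambda$, Eq.~\eqref{G} gives, up to a phase,
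\begin{equation}
f(x,y)=\cN\,\E\!\left[R^h\,m(\phi)\,e^{\sqrt\mu R(x\sin\phi+y\cos\phi)}\right],\qquad
\cN^2=(1-\lambda^2)\left[\frac{d\lambda}{2(h+1)}\right]^h .
\label{f}
\end{equation}
Mode $x$ is kept and mode $y$ is discarded. For example, $K=1$ and $h=3$ give $f\propto x(2+5\mu y^2-\mu x^2)e^{\mu(x^2+y^2)/2}$, in which the term $x^3$ cancels.

Let $W=\|f\|^2$. Let $W_K$ and $W_>$ be the parts of $W$ with exactly $K$ and with more than $K$ photons in mode $x$. We write $X\lesssim Y$ if for every $\xi>0$ there is a constant $C=C(\xi,\lambda,d)$ such that $X\leq C^Ke^{\xi h}Y$ for all admissible $K$ and $h$.

\begin{lemma}\label{filter}
Suppose $\mu\leq1/3$, and put
\begin{equation}
Z=\frac{\cN^2\,h!}{(1-\mu)^{h}},\qquad A=\frac{d\lambda}{2e(1-\mu)},\qquad B=\frac{2\mu}{1+\mu}.
\end{equation}
Then $Z\geq(1-\lambda^2)A^h$, and
\begin{equation}
W\lesssim Z,\qquad Z\lesssim W_K,\qquad W_>\lesssim Z B^h .
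\end{equation}
\end{lemma}

\begin{proof}
The bound on $Z$ follows from $(h+1)^h\leq e^h\,h!$.

In the modes $u,v=(y\mp ix)/\sqrt2$ we have $x\sin\phi+y\cos\phi=(ue^{i\phi}+ve^{-i\phi})/\sqrt2$. Hence
\begin{equation}
\E\!\left[R^{j+k}e^{i(j-k)\phi}e^{\sqrt\mu R(x\sin\phi+y\cos\phi)}\right]
=(2/\mu)^{(j+k)/2}\,\partial_u^j\partial_v^k\,e^{\mu uv}.
\end{equation}
Since $e^{\mu uv}=\sum_l\mu^l\ket{l,l}$, these vectors are orthogonal for different $j-k$. Their squared norms are
\begin{equation}
S_{jk}=(2/\mu)^{j+k}\,j!\,k!\sum_l\mu^{2l}\binom lj\binom lk .
\label{S}
\end{equation}
We estimate them with the identity $\sum_l\binom ljz^l=z^j/(1-z)^{j+1}$.

(i) The Fourier coefficients of $m$ have modulus at most one, so $W\leq\cN^2\sum_{j+k=h}S_{jk}$. For each $l$, the product $j!\binom lj\,k!\binom lk$ of falling factorials is largest when $|j-k|\leq1$. For such $j,k$ we have $2^hj!\,k!\leq(h+1)\,h!$, and
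\[
\sum_l\mu^{2l}\binom lj\binom lk\leq\sum_l\mu^l\binom lj\;\sum_{l'}\mu^{l'}\binom{l'}k=\frac{\mu^h}{(1-\mu)^{h+2}} .
\]
Thus $W\leq(h+1)^2(1-\mu)^{-2}Z\lesssim Z$.

(ii) Let $k\leq h-K$ be even, and let $T=\sin^K\!\phi\cos^k\!\phi$. Every frequency of $T$ lies in the range of the sum in Eq.~\eqref{m}, so $|\E[mT]|=h^{-K}|T^{(K)}(0)|=K!/h^K$. Using $(\E R^{2l})^2\geq(2l)!$ and $(h+K+k)!\geq(h+k)!\,h^K$, we obtain
\begin{equation}
W_K\geq|\langle K,k|f\rangle|^2\geq\cN^2\mu^{K+k}\frac{(h+K+k)!\,K!}{h^{2K}\,k!}
\geq\cN^2h!\;\mu^K\frac{K!}{h^K}\binom{h+k}{k}\mu^k .
\end{equation}
Take for $k$ the largest even integer not exceeding $h\mu/(1-\mu)$. This is allowed because $h\mu/(1-\mu)\leq h/2\leq h-K$. Stirling's formula gives $\binom{h+k}k\mu^k=(1-\mu)^{-h}e^{o(h)}$. Since $K!/h^K\geq\xi^Ke^{-\xi h}$, it follows that $Z\lesssim W_K$.

(iii) We have $(K+1)!\,W_>\leq\|\partial_x^{K+1}f\|^2$. The derivative multiplies the integrand of Eq.~\eqref{f} by $(\sqrt\mu R\sin\phi)^{K+1}$. Up to a phase, multiplication by $\sin^{K+1}\!\phi$ replaces the Fourier coefficients of $m$ by $2^{-K-1}$ times their $(K+1)$th finite difference. On $|\nu|\leq h$ these coefficients are a polynomial of degree $K$, so the difference vanishes whenever $|\nu|+K+1\leq h$. At most $2(K+1)$ frequencies remain. They satisfy $|\nu|\geq h-K+1$, and their coefficients have modulus at most one. With $H=h+K+1$, this gives
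\begin{equation}
(K+1)!\,W_>\leq2(K+1)\,\cN^2\mu^{K+1}\max_{0\leq k\leq K}S_{H-k,k}.
\end{equation}
In Eq.~\eqref{S} use $j!\,k!\leq H!$ and $\binom lk\leq\xi^{-K}(1+\xi)^l$, valid for $0<\xi\leq1$. Put $z=(1+\xi)\mu^2\leq2/9$. Since $j\geq h+1$, we have $z^j/(1-z)^{j+1}\leq[z/(1-z)]^h$. Therefore
\begin{equation}
W_>\leq(K+1)\,2^{K+2}\xi^{-K}\binom H{K+1}\,\cN^2h!\left[\frac{2z}{\mu(1-z)}\right]^h .
\end{equation}
Now $\binom H{K+1}\leq\xi^{-K-1}(1+\xi)^H$, and $\xi$ is arbitrary. Hence $W_>\lesssim\cN^2h!\,[2\mu/(1-\mu^2)]^h=ZB^h$.
\end{proof}

\emph{Conversion to the target.} The second stage turns $\ket{n,n}$ into an arbitrary permutation-symmetric $n$-qubit state. This conversion by projective measurements is known~\cite{Fiurasek02,Wieczorek,Kiesel}. We need only a bound on its probability that is uniform in the target.

Split one mode evenly among the first rails of the qubits and another among the second rails, and post-select. This maps $\ket{n-k,k}$ to the Dicke state of weight $k$ with amplitude $\sqrt{n!/n^n}$. It therefore suffices to prepare a given two-mode state of $n$ photons. Every such state is proportional to $Q(a_1,a_2)\ket{n,n}$ for some $Q=\sum_kQ_ka_1^ka_2^{n-k}$. A binary form factorizes, so we may take $Q=\prod_{l=1}^n(c_{l1}a_1+c_{l2}a_2)$ with $|c_{l1}|^2+|c_{l2}|^2=1$.

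The matrix $(c_{lj})/\sqrt n$ has unit Frobenius norm, so it is a block of an interferometer. Tap half of each mode into this interferometer, and herald on one photon in each of its $n$ outputs. The probability of the herald and the post-selection together is
\begin{equation}
\frac{n!}{n^n}\,\frac{\|Q\ket{n,n}\|^2}{4^n\,n^n}
=\frac1{4^n}\left(\frac{n!}{n^n}\right)^2\sum_k\binom nk|Q_k|^2\geq(8e^2)^{-n}.
\label{conv}
\end{equation}
For the last step, $\sum_k|Q_k|^2$ is the mean of $|Q(1,e^{i\phi})|^2$ over $\phi$. It is at least the geometric mean, which by Jensen's formula is $\prod_l\max_j|c_{lj}|^2\geq2^{-n}$. This stage never accepts an input with fewer than $2n$ photons.

\emph{An inequality for lossy Gaussian states.} The next lemma says that a herald which often leaves one photon in a mode must sometimes leave more. Its constant does not depend on the number of modes, the squeezing or the displacements. Set
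\begin{equation}
\kappa=1-\eta,\qquad\theta=\min\{\tfrac12,\kappa\}.
\end{equation}

\begin{lemma}\label{ineq}
Let $\rho$ be a Gaussian state after loss $\eta$ on every mode. Let $a$ be one mode, let $N=a^\dagger a$, and let $0\leq\Pi\leq1$ act on the other modes. Put $p=\langle\Pi\,1_{N=1}\rangle$ and $\delta=\langle\Pi\,1_{N\geq2}\rangle$. Then $p\leq C\delta^{\theta/20}$, where $C$ depends only on $\eta$.
\end{lemma}

\begin{proof}
Assume $p>0$. After adding purifying modes that $\Pi$ ignores, $\rho$ is an interferometer applied to lossy displaced squeezed states. By continuity of $p$ and $\delta$, we may assume that all squeezing parameters $r_j$ are positive.

(i) In vacuum units, a lossy source has variances $V_\pm=\kappa+\eta e^{\pm2r}$. It is a displaced squeezed thermal state with Boltzmann factor $q=(\nu-1)/(\nu+1)$ and Bogoliubov ratio $t=(\sigma-1)/(\sigma+1)$, where
\[
\nu^2=V_+V_-=1+4\kappa\eta\sinh^2r,\qquad\sigma^2=V_+/V_- .
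\]
Thus, for suitable bosonic modes $b_j$ and complex numbers $\beta,u_j$,
\begin{equation}
\rho=\bigotimes_j(1-q_j)\,q_j^{\,b_j^\dagger b_j},\qquad a=\beta+\sum_ju_j(b_j+t_jb_j^\dagger).
\end{equation}
We claim that every source satisfies
\begin{equation}
t\leq q^\theta,\qquad t^2\leq q/\kappa .
\label{tq}
\end{equation}
Write $q=e^{-x}$, $t=e^{-y}$ and $\lambda=\tanh r$. Then $\sinh x=2\nu/(\nu^2-1)$ and $\sinh y=2\nu/(V_+-V_-)$, so $\sinh y=\kappa\lambda\sinh x$. Because $4\kappa\eta\leq1$, we also have $\cosh(x/2)=\nu/\sqrt{\nu^2-1}\geq1/\lambda$. By convexity,
\[
\sinh y\geq2\kappa\sinh(x/2)\geq2\theta\sinh(x/2)\geq\sinh(\theta x),
\]
which is the first claim. Next, $\sinh y\leq\sinh x$ implies $t\geq q$, so $t/q=(1-t^2)/[\kappa\lambda(1-q^2)]\leq1/(\kappa\lambda)$. Finally, $\sigma\leq e^{2r}$ gives $t\leq\lambda$, and the second claim follows.

(ii) In the eigenbasis of $\rho$, define the Wigner--Yanase--Dyson form~\cite{Lieb}
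\begin{equation}
[O]_s=\sum_{k,l}|O_{kl}|^2\rho_k^{1-s}\rho_l^{s}.
\end{equation}
H\"older's inequality gives $[O]_\theta\leq\langle O^\dagger O\rangle^\theta\langle OO^\dagger\rangle^{1-\theta}$. Let $g_k=[\Pi a^k]_\theta$ and $D=\langle\Pi N(N-1)\rangle$. Since $\Pi$ commutes with $a$, $\Pi^2\leq\Pi$, and $(N+1)(N+2)\leq6+6N(N-1)$, we obtain
\begin{equation}
g_0\leq1,\qquad g_2\leq D^\theta(6+6D)^{1-\theta}.
\label{g2}
\end{equation}

Commuting $a$ through a power of $\rho$ gives $a\rho^{\theta/2}=\rho^{\theta/2}\tilde a$, where
\[
\tilde a=\beta+\sum_ju_j\big(q_j^{\theta/2}b_j+t_jq_j^{-\theta/2}b_j^\dagger\big),\qquad
[\tilde a,\tilde a^\dagger]=\sum_j|u_j|^2\big(q_j^\theta-t_j^2q_j^{-\theta}\big)\geq0
\]
by Eq.~\eqref{tq}. Put $X=\rho^{\theta/2}\Pi\rho^{(1-\theta)/2}$, whose range lies in the domain of every polynomial in the mode operators. In the Hilbert--Schmidt norm, $g_k=\|(\tilde a^\dagger)^kX\|^2$. The sign of the commutator then gives
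\begin{equation}
g_1=\Tr(X^\dagger\tilde a\tilde a^\dagger X)\leq\|X\|\,\|\tilde a\tilde a^\dagger X\|\leq\|X\|\,\|\tilde a^\dagger\tilde a^\dagger X\|=\sqrt{g_0g_2}.
\label{g1}
\end{equation}

On the other hand, $p\leq\Tr(\Pi a\rho a^\dagger)=\sum_{k,l}(\Pi a)_{kl}\,\rho_l\,a_{kl}^*$. The Cauchy--Schwarz inequality gives $p^2\leq g_1[a]_{2-\theta}$. With $n_j=\langle b_j^\dagger b_j\rangle$, Eq.~\eqref{tq} implies
\[
[a]_{2-\theta}=|\beta|^2+\sum_j|u_j|^2\big[q_j^{1-\theta}n_j+t_j^2q_j^{\theta-1}(n_j+1)\big]\leq\frac2\kappa\langle aa^\dagger\rangle .
\]
Together with Eqs.~\eqref{g2} and \eqref{g1}, this yields
\begin{equation}
p^4\leq4\kappa^{-2}\langle aa^\dagger\rangle^2\,D^\theta(6+6D)^{1-\theta}.
\label{p4}
\end{equation}

(iii) It remains to bound $\langle aa^\dagger\rangle$ and $D$. Let $V$ and $\mathbf z$ be the covariance matrix and mean of mode $a$, in vacuum units. Put $\Sigma=(V+3I)/4\geq\frac34I$, let $w$ be its larger eigenvalue, and put $\zeta=\mathbf z^T\Sigma^{-1}\mathbf z/8$. The vacuum probability after a further $50\%$ loss is
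\[
\langle2^{-N}\rangle=e^{-\zeta}/\sqrt{\det\Sigma}\geq p/2 ,
\]
so $wp^2\leq\frac{16}3e^{-2\zeta}$. Hence
\[
\langle aa^\dagger\rangle=\tfrac14(\Tr V+2+|\mathbf z|^2)\leq2w(1+\zeta)\leq11/p^2 .
\]
The Cauchy--Schwarz inequality and Wick's theorem now give $D\leq\sqrt{\delta\langle N^4\rangle}\leq C\sqrt\delta\,p^{-4}$. If $D\geq1$, then $p^4\leq C\sqrt\delta$. If $D<1$, Eq.~\eqref{p4} gives $p^{10}\leq p^{8+4\theta}\leq C\delta^{\theta/2}$. Both cases imply the lemma.
\end{proof}

\section{Results}

\subsection{Loss}

Two filters followed by the conversion stage give the main result. Define
\begin{equation}
\alpha(\eta)=2\min\left\{1,\ \frac{\ln(2e)}{\ln[(2-\eta)/(2-2\eta)]}\right\}.
\label{alpha}
\end{equation}

\begin{theorem}\label{main}
Fix $\eta\in(0,1)$ and $\alpha'>\alpha(\eta)$. There are constants $C$ and $r$, depending only on $\eta$ and $\alpha'$, with the following property. For every $n$, every permutation-symmetric $n$-qubit state $\psi$ and every $\eps\in(0,\frac12]$, some circuit achieves
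\begin{equation}
F\geq1-\eps,\qquad P\geq C^{-n}\eps^{\alpha'}.
\end{equation}
It uses four squeezed vacua of squeezing $r$, a passive interferometer on $O(n+\ln(1/\eps))$ modes, and one heralding pattern of zeros and ones.
\end{theorem}

\begin{proof}
Fix $\lambda$ and $d$ with $\mu\leq1/3$, and feed the conversion stage from two filters with $K=n$. A photon of a kept mode $x$ is usable with probability $s=(\eta-d)/(1-d)$. By Eq.~\eqref{conv}, the state $\ket{n,n}$ of the two kept modes yields exactly $\psi$, with probability at least $p_0^n$, where $p_0=s^2/(8e^2)$.

Retain all loss modes, so that propagation followed by projection on the accepted events is a linear contraction. Let $f_\leq$ be the part of $f$ with at most $n$ photons in mode $x$. Acceptance needs $2n$ photons, so only the $(n,n)$ component of $f_\leq\otimes f_\leq$ survives. Its image is $\psi\otimes\chi$ with $\|\chi\|^2\geq p_0^nW_n^2$. The remainder $f\otimes f-f_\leq\otimes f_\leq$ has squared norm at most $2WW_>$. Suppose that
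\begin{equation}
2WW_>\leq\tfrac14\,\eps\,p_0^nW_n^2 .
\label{cond}
\end{equation}
The triangle inequality then gives $P\geq\|\chi\|^2/4$. Only the remainder can contribute a component orthogonal to $\psi$, so $(1-F)P\leq\eps\|\chi\|^2/4\leq\eps P$.

Lemma~\ref{filter} gives $WW_>/W_n^2\leq C^{4n}(e^{4\xi}B)^h$, where $B\leq1/2$. For small $\xi$, condition \eqref{cond} therefore holds for an admissible
\[
h=\frac{\ln(1/\eps)}{\ln(1/B)-4\xi}+O(n).
\]
The same lemma gives $W_n\geq(1-\lambda^2)C^{-n}(e^{-\xi}A)^h$. Hence $P\geq p_0^nW_n^2/4\geq C_1^{-n}\eps^{\omega}$ for a constant $C_1$, where
\begin{equation}
\omega=2\,\frac{\ln(1/A)+\xi}{\ln(1/B)-4\xi}\ \longrightarrow\ \frac{2\ln A}{\ln B}\qquad(\xi\to0).
\label{omega}
\end{equation}

It remains to choose $d$ and $\lambda$. For $d=\eta/2$ and $\lambda\to0$, the ratio $\ln A/\ln B$ tends to one. For $\eta>2/3$ we may instead let $d\to\eta$ and $\lambda\to1$, so that $A\to1/(2e)$ and $B\to(2-2\eta)/(2-\eta)$. For $\eta\leq2/3$ the minimum in Eq.~\eqref{alpha} is one. In every case, fixed values of $d$, $\lambda$ and $\xi$ give $\omega\leq\alpha'$.
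\end{proof}

Since $\alpha\leq2$, Theorem~\ref{main} improves on the weak-pump exponent of Eq.~\eqref{weak} at every efficiency when $n\geq5$. For three- and four-qubit GHZ and W states it does so when $\eta>(4e-2)/(4e-1)\approx0.899$. For Bell states it does so when $\eta>(8e^2-2)/(8e^2-1)\approx0.983$. As an illustration, weak pumping gives a ten-qubit GHZ state with exponent at least $5$, whereas $\alpha(0.5)=2$, $\alpha(0.95)\approx1.44$ and $\alpha(0.99)\approx0.86$. The squeezing stays fixed as $\eps\to0$, and only the number of heralding photons grows.

No circuit can improve the form of this law.

\begin{theorem}\label{converse}
For every $n$-qubit target and every circuit with $F\geq1-\eps\geq\frac12$, whatever its heralding measurement,
\begin{equation}
P\leq2\max\{\eta,\tfrac12\}^n,\qquad P\leq C\eps^{\theta/20},
\end{equation}
where $C$ depends only on $\eta$.
\end{theorem}

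\begin{proof}
The product $PF$ is at most the probability that the herald accepts and every qubit holds exactly one photon. A qubit with $k$ photons before the loss retains exactly one with probability $k\eta(1-\eta)^{k-1}\leq\max\{\eta,\frac12\}$. Given the photon numbers, the losses in different qubits are independent. This proves the first bound.

One rail of the first qubit holds the photon in at least half of these one-photon events. Apply Lemma~\ref{ineq} to that rail. Let $\Pi$ describe an accepted herald, an empty partner rail, and no vacuum in the other qubits. Then $p\geq PF/2\geq P/4$ and $\delta\leq(1-F)P\leq\eps$, which proves the second bound.
\end{proof}

For all symmetric targets, the two theorems give
\begin{equation}
c_\eta\left(n+\ln\frac1\eps\right)-C_\eta\ \leq\ \ln\frac1{P_*(\eps)}\ \leq\ C_\eta\left(n+\ln\frac1\eps\right),
\label{law}
\end{equation}
with positive constants that depend only on $\eta$. The costs of size and accuracy thus add, whereas under weak pumping $\ln(1/P)$ grows like their product $n\ln(1/\eps)$.

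\subsection{Distinguishability}\label{sec:dist}

A mode filter that passes only $e_0$ turns Eq.~\eqref{internal} into loss, and Theorem~\ref{main} then applies with efficiency $\eta\gamma$. Without such a filter, the fidelity is limited by the number of sources.

By a \emph{$k$-pair design} for $\psi$ we mean a fixed interferometer and photon-counting herald, fed by squeezed vacua whose squeezing parameters are fixed multiples of a small $r$. It must reject inputs with fewer than $2k$ photons, and at $\gamma=1$ the leading $k$-pair term must yield exactly $\psi$ with nonzero amplitude. Every symmetric target has such a design with $k=n$: feed the conversion stage with two-mode squeezed vacuum.

\begin{theorem}\label{dist}
Let $0<\gamma<1$.

(a) Suppose the reduced state of some qubit of $\psi$ has largest eigenvalue $\Lambda<1$. Any passive circuit fed by $M$ single-mode sources, with any loss and any herald, satisfies
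\begin{equation}
\frac{1-F}{F}\geq\frac{1-\Lambda}{\Lambda}\,\frac{1-\gamma}{M\gamma+1-\gamma}.
\label{ceiling}
\end{equation}

(b) If $\psi$ has a $k$-pair design, then $O(1/\eps)$ squeezers suffice for $F\geq1-\eps$ and $P\geq c\,\eps^k$, with no additional detectors. The constants depend only on the design, $\eta$ and $\gamma$.
\end{theorem}

\begin{proof}
(a) Purify the sources and the loss, and apply the square root of the heralding operator. A photon from source $j$ can reach the chosen qubit only in a fixed rail state $\mathbf u_j\in\mathbb C^2$, and it carries the internal state $\varphi_j$. The accepted component with one photon in this qubit is therefore $\sum_j\varphi_j\otimes v_j$. Here $v_j=\mathbf u_j\otimes\chi_j$, and $\chi_j$ is a vector of all the other modes. Tracing out the internal state of this photon leaves
\[
\gamma\,\Big|\sum_jv_j\Big\rangle\Big\langle\sum_jv_j\Big|+(1-\gamma)\sum_j\ket{v_j}\bra{v_j}.
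\]
Let $\Pi_\psi$ project the rails onto $\psi$, and put $S=\sum_j\|\Pi_\psi v_j\|^2$. The Cauchy--Schwarz inequality gives $PF\leq(M\gamma+1-\gamma)S$. Each $v_j$ is a product across the chosen qubit, so $\|\Pi_\psi v_j\|^2\leq\Lambda\|v_j\|^2$. The second term alone then gives $P(1-F)\geq(1-\gamma)S(1-\Lambda)/\Lambda$. Dividing proves Eq.~\eqref{ceiling}.

(b) Replace each squeezer of the design by $L$ squeezers of the same strength. Combine each group on a balanced $L$-port, keep the symmetric output and discard the others. In the pair correlation $\mathsf M=\langle aa\rangle$ of a kept port, the internal factor $e_0\otimes e_0$ is replaced by
\begin{equation}
\Phi=\frac1L\sum_j\varphi_j\otimes\varphi_j,\qquad\|\Phi-\gamma\,e_0\otimes e_0\|^2=\frac{1-\gamma^2}L .
\label{Phi}
\end{equation}
The mean photon number of the port is unchanged. For the kept ports after loss, both $\|\mathsf M\|^2$ and the trace of $\mathsf N=\langle a^\dagger a\rangle$ are thus $O(r^2)$, uniformly in $L$.

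Let $\Gamma_l$ be the normally ordered $l$-photon correlation operator of these ports, normalized so that $\Tr\Gamma_l=\langle\binom{N_{\rm tot}}{l}\rangle$. By Wick's theorem it is a sum of permuted tensor products of $\ket{\mathsf M}\bra{\mathsf M}$ and $\mathsf N$, and the number of terms depends only on $l$. Each factor has trace norm $O(r^2)$; the first kind accounts for two photons and the second for one. In trace norm, therefore,
\[
\Gamma_{2k}=\ket\Xi\bra\Xi+O(r^{2k+2}),\qquad\Gamma_{2k+1}=O(r^{2k+2}),\qquad
\ket\Xi=\frac1{k!}\left(\tfrac12a^\dagger\mathsf Ma^\dagger\right)^k\ket0 .
\]
The probability of more than $2k$ photons is at most $\Tr\Gamma_{2k+1}$. The $2k$-photon block of the state differs from $\Gamma_{2k}$ by at most $(2k+1)\Tr\Gamma_{2k+1}$. Coherences between different total photon numbers affect neither $P$ nor $F$.

By Eq.~\eqref{Phi}, $\Xi$ equals $(\eta\gamma)^k$ times the ideal leading $k$-pair term, up to a relative error $O(L^{-1/2}+r^2)$ in norm. For large $L$ and small $r$ it follows that $P\geq c\,r^{2k}$ and $1-F=O(1/L+r^2)$. Taking $1/L$ and $r^2$ to be small multiples of $\eps$ completes the proof.
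\end{proof}

Thus $\Theta(1/\eps)$ squeezers are necessary and sufficient for any fixed entangled symmetric target. A similar inverse-linear error reduction is known from the heralded distillation of single photons~\cite{Distill}. In part (b) it needs no extra heralding and leaves the exponent of the design unchanged.

Part (a) qualifies a conclusion of Ref.~\cite{Cao2}. With six sources and $\gamma=0.7$, a Bell state has $F\leq15/16$, however small the success probability. The near-unit fidelities reported there come from an effective model that treats the distinguishable photons as independent classical particles. They cannot be attained when all photons reaching the qubits are counted.

\subsection{Non-Gaussian Operations and General Targets}

Photon addition and subtraction are implemented in Refs.~\cite{Cao1,Cao2} by Gaussian couplings to ancillas, followed by photon counting. Suppose these ancillas also suffer the loss $\eta$, and their heralding probability is included in $P$. The device is then a circuit in our sense, and Theorem~\ref{converse} applies to it. Such operations can therefore change only the constants in Eq.~\eqref{law}.

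The filter also extends to targets without symmetry. For every $n$-qubit state $\psi$ and every $\alpha'>\alpha(\eta)$,
\begin{equation}
P_*(\eps)\geq c\,\eps^{(n+1)\alpha'/2},
\label{general}
\end{equation}
where $c>0$ depends on $\psi$, $\eta$ and $\alpha'$. To show this we use elementary symmetric decompositions, following Refs.~\cite{Shpilka,Aralov}.

Relabel the rails so that the amplitude of $\ket{1\cdots1}$ in $\psi$ is nonzero. Start from the Fock state $x_0^Kx_1\cdots x_n$. Tap half of each mode and herald $K$ photons so as to apply $\prod_{l=1}^K(\partial_0+\ell_l)$, where each $\ell_l$ is linear in $\partial_1,\dots,\partial_n$. The result is proportional to
\[
\sum_{k=0}^n\frac{x_0^k}{k!}\,E_k(\ell_1,\dots,\ell_K)\,x_1\cdots x_n ,
\]
where $E_k$ is the $k$th elementary symmetric polynomial. Send $x_j$ to rail $1$ of qubit $j$, and split $x_0$ evenly among the rails $0$. After post-selection, the bit string whose zeros form the set $J$ has an amplitude proportional to $n^{-|J|/2}$ times the coefficient of $\prod_{j\in J}\partial_j$ in $E_{|J|}$.

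For large enough $K$, the forms $E_1,\dots,E_n$ can be prescribed freely. By Newton's identities it suffices to prescribe the power sums $\sum_l\ell_l^k$ for $k\leq n$. Appending the $k$ forms $e^{2\pi ij/k}\ell$, with $j=1,\dots,k$, adds $k\ell^k$ to the $k$th power sum and leaves the lower ones unchanged. Since $k$th powers span the forms of degree $k$, the power sums can be fixed in turn.

This stage produces $\psi$ exactly, with a positive probability independent of $\eps$, and it accepts only if $K+n$ photons arrive. Feed it from $n+1$ filters whose values of $h$ differ by at most one. As in the proof of Theorem~\ref{main}, the relative error is at most $B^he^{o(h)}$, and the probability is at least $A^{(n+1)h}e^{-o(h)}$. This gives Eq.~\eqref{general}.

\section{Discussion}

The observation of Ref.~\cite{Cao2} that loss costs probability rather than fidelity holds for every dual-rail target and every efficiency. For symmetric targets the cost is given by Eq.~\eqref{law}, and it is asymptotically much smaller than that of weak pumping. The saving comes from letting two beams carry all the photons and removing their surplus by interference at the heralding detectors. Distinguishability behaves differently: without mode filters it must be paid for in sources, and no sacrifice of probability can replace them.

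These results have several limits. The best exponent of $\eps$ is located only between $\theta/20$ and $\alpha(\eta)$. The prefactors have not been optimized, so the advantage is asymptotic, and we claim none at the particular operating points of Ref.~\cite{Cao2}. Approaching the second branch of Eq.~\eqref{alpha} takes strong squeezing, while Eq.~\eqref{omega} gives the exponent at finite squeezing. As in Ref.~\cite{Cao2}, the outputs are post-selected, $\eta$ does not depend on the size of the circuit, and dark counts and phase errors are neglected. It remains open to find the exact exponent, and to decide whether an exponent independent of $n$ survives partial distinguishability without mode filters.

\end{document}
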